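\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\prv}{prev}

\begin{document}

\title{Regularity of Triangulations and Generalized Snake Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the triangulations of the order polytope of the poset of meet-irreducibles associated with a generalized snake word. We prove that all of them are regular if and only if the word does not contain two disjoint substrings from $\{LRL,RLR\}$, and that the secondary polytope is simple if and only if the word contains no such substring. In the latter case we describe and count all triangulations. In particular, the order polytope of the snake poset $S_n$ has $2^{n+1}\Cat(2n+1)$ of them. Together with two results on dual graphs, this proves all five conjectures of von Bell et al.
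\end{abstract}

\maketitle

\section{Introduction}

The order polytope of a finite poset, introduced by Stanley~\cite{Stanley}, has a canonical regular triangulation indexed by linear extensions. Its other triangulations are much harder to describe. Already for a product of two simplices, which is the order polytope of two disjoint chains, they need not be regular~\cite{DeLoera}.

Von Bell, Braun, Hanely, Serhiyenko, Vega, Vindas-Mel\'endez, and Yip~\cite{snake} studied this problem for a family of posets $Q_\bw$ indexed by words $\bw$ in the letters $L$ and $R$. Let $\cV$ be the set of words with no substring $LRL$ or $RLR$. For $\bw\in\cV$ they defined a group of twists and proved that every twist of the canonical triangulation of $\cO(Q_\bw)$ is regular~\cite[Theorem 5.8]{snake}. They made five conjectures~\cite[Section 6]{snake}.
\begin{enumerate}
\item For $\bw\in\cV$, every vertex of the flip graph of regular triangulations has degree equal to the dimension of the secondary polytope.
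\item If $\bw$ has a turn, some regular triangulation has a dual graph not isomorphic to the canonical one.
\item For $\bw=\varepsilon LR^{n-2}$, exactly $4n(n-2)!$ triangulations have a dual graph isomorphic to the canonical one.
\item For $\bw\in\cV$, all triangulations are regular.
\item The order polytope of the snake poset $S_n$ has $2^{n+1}\Cat(2n+1)$ regular triangulations.
\end{enumerate}
The closest later work that we know of is by Bradley, Cyrusian, Jones, Tomba, and Tung~\cite{REU}, who showed that the twist group acts freely and obtained partial results on the numbers of flips and on the two-dimensional faces of the secondary polytope. The Ehrhart theory of generalized snake posets is developed in~\cite{BraunJal,LVW}.

We prove all five conjectures, and we determine exactly the words for which the conclusions of (1) and (4) hold. Our main result, Theorem~\ref{thm:regular}, states that all triangulations of $\cO(Q_\bw)$ are regular if and only if $\bw$ does not contain two disjoint substrings from $\{LRL,RLR\}$. This class is strictly larger than $\cV$. Theorem~\ref{thm:simple} shows that the conclusion of (1) characterizes $\cV$. Theorem~\ref{thm:chain} lists the triangulations for $\bw\in\cV$, which gives (5), and Theorem~\ref{thm:dual} gives (2) and (3).

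We regard $\cO(Q_\bw)$ as an iterated pyramid over the root polytope of a bipartite graph~\cite{Postnikov}. The encoding of triangulations of root polytopes by matchings, and the linkage property of these matchings, are known; see~\cite{SZ,OhYoo,GNP}. Our insertion sequences are a variant of the permutrees of Pilaud and Pons~\cite{PP}. Lemma~\ref{lem:strip} is a form of the representation theorems for semiorders and bisemiorders~\cite{SS,DF}, and Edelman and Reiner~\cite{ER} studied a similar regularity question for rhombic tilings.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:gluing} describes the triangulations of a graph glued from two pieces. Section~\ref{sec:chains} classifies and counts the triangulations for $\bw\in\cV$. Section~\ref{sec:main} states and proves the three theorems on regularity, flips, and dual graphs, and Section~\ref{sec:future} lists open questions.

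\section{Background and Notation}\label{sec:background}

\subsection{Triangulations of root polytopes}

Let $B=(V,E)$ be a bipartite graph, whose color classes we call \emph{rows} and \emph{columns}. Its \emph{root polytope} has the vertices $\be_p+\be_q$ for $pq\in E$. For $z\in\R^E$, put $\partial z=\sum z_{pq}(\be_p+\be_q)$. A \emph{triangulation of $B$} is a triangulation of this vertex set. Equivalently, it is a simplicial complex $\cT$ on $E$ such that each $b\in\partial(\R^E_{\ge0})$ equals $\partial z$ for exactly one $z\geq0$ with support in $\cT$. We write $z=z_\cT(b)$. A weight $\omega\in\R^E$ \emph{induces} $\cT$ if, for each $b$, the vector $z_\cT(b)$ is the unique minimizer of $\omega\cdot z$ subject to $z\ge0$ and $\partial z=b$. In that case $\cT$ is \emph{regular}. The cells of the subdivision induced by an arbitrary $\omega$ are the sets of tight edges of the \emph{potentials}, that is, of the $\phi\in\R^V$ with $\phi_p+\phi_q\le\omega(pq)$ for all $pq\in E$.

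We use the following standard facts; see~\cite[Section 12]{Postnikov} and~\cite[Chapters 2, 4, 5]{DRS}.
\begin{enumerate}
\item[(F1)] The circuits are the cycles of $B$, each partitioned into its two perfect matchings. The faces of $\cT$ are forests and are unimodular. A vertex set that has a perfect matching has exactly one in $\cT$, and $\cT$ restricts to a triangulation of each induced subgraph. A weight may be normalized to vanish on any given forest.
\item[(F2)] A triangulation of any subgraph $B'$ extends, by placing the other edges, to a triangulation of $B$. If the extension is regular, so is the original. The secondary polytope of $B'$ is isomorphic to a face of that of $B$.
\item[(F3)] A flip of $\cT$ is supported on a cycle $Z$ with matchings $M\in\cT$ and $M'\notin\cT$. It removes exactly the faces containing $M$. Every maximal such face contains all but one edge of $Z$, and $Z\setminus e\in\cT$ for all $e\in M'$. Each edge of the secondary polytope at a regular $\cT$ is a flip, and the corresponding inequalities $\omega(M)<\omega(M')$ define the cone of weights inducing $\cT$.
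\end{enumerate}

\begin{lemma}\label{lem:matchings}
A weight $\omega$ induces $\cT$ if and only if, on the vertex set of every cycle, the perfect matching in $\cT$ is the unique lightest one.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, normalize $\omega$ to vanish on a maximal face $\sigma$. An edge $e\notin\sigma$ closes a cycle whose matching avoiding $e$ lies in $\cT$, so $\omega(e)>0$. Hence every $z\ge0$ supported in $\sigma$ is a unique minimizer.
\end{proof}

\subsection{Generalized snake posets}\label{sec:graph}

Let $\bw=\varepsilon w_1\cdots w_n$ with $w_i\in\{L,R\}$. The generalized snake poset $P(\bw)$ of~\cite{snake} is the union of the squares $(\lambda_i,\rho_i)+\{0,1\}^2$ for $0\le i\le n$, where $\lambda_i$ and $\rho_i$ count the letters $L$ and $R$ in $w_1\cdots w_i$. It carries the reverse componentwise order. Adjoining $\widehat0$ and $\widehat1$ gives the lattice of filters of a poset $Q_\bw$. The snake poset $S_n$ is $P(\varepsilon LRLR\cdots)$ for the word of length $n$.

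Let $B(\bw)$ be the bipartite graph that joins row $i$ to column $j$ for each $(i,j)\in P(\bw)$. It has $n+4$ vertices and $2n+4$ edges. The poset $Q_\bw$ consists of a maximum, a minimum, and two chains. The filter corresponding to $(i,j)$ contains the maximum, the top $i$ elements of one chain, and the top $j$ of the other. Taking differences of consecutive coordinates along the chains identifies these vertices of $\cO(Q_\bw)$ with the vertices of the root polytope of $B(\bw)$. The remaining vertices $\mathbf0$ and $\one$ are pyramid apexes. Thus $\cO(Q_\bw)$ and $B(\bw)$ have the same triangulations, flips, and dual graphs, and isomorphic secondary polytopes, of dimension $n+1$.

Let $k_1,\dots,k_t$ be the lengths of the maximal runs of equal letters in $\bw$, with $t=1$ and $k_1=0$ if $n=0$. Run $j$ and the square preceding it form a ladder, whose two long sides are a pair $U_j$ of vertices of $B(\bw)$. The ladder gives all edges between $U_j$ and $k_j+2$ consecutive vertices of the other color. The first two of these form $U_{j-1}$ if $j>1$, and the last two form $U_{j+1}$ if $j<t$. The rest are \emph{ears} on $U_j$, meaning vertices whose neighborhood is exactly $U_j$.

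Call run $j$ a \emph{singleton} if $1<j<t$ and $k_j=1$. These are the runs for which $U_{j-1}$ meets $U_{j+1}$, and they are the middle letters of the substrings $LRL$ and $RLR$. Let $\nu(\bw)$ be the maximum number of pairwise disjoint such substrings. Then $\nu(\bw)=0$ exactly when $\bw\in\cV$, and $\nu(\bw)=1$ exactly when the singletons are one, two, or three consecutive runs.

\section{Gluing triangulations along two vertices}\label{sec:gluing}

Fix a triangulation $\cT$ of $B$ and vertices $u,v$ of the same color, and put $\delta=\be_u-\be_v$. A $u$--$v$ path $P$ splits into a matching $P^u$ covering $u$ and a matching $P^v$ covering $v$. The vector $\chi_P=\one_{P^u}-\one_{P^v}$ satisfies $\partial\chi_P=\delta$, and we call $\omega\cdot\chi_P$ the \emph{value} of $P$. Let $\Pi(u,v)$ be the set of $u$--$v$ paths that are faces of $\cT$.

For fixed $b$, the map $\theta\mapsto z_\cT(b+\theta\delta)$ is continuous and piecewise linear on a compact interval. On each piece its derivative is supported in a forest, so it equals $\chi_P$ for some $P\in\Pi(u,v)$. We call the resulting sequence of paths a \emph{sweep}. If $\omega$ induces $\cT$, these are the successive augmenting paths of minimum cost flow theory, and their values strictly increase, by convexity and uniqueness of the minimizers.

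At a point with support $F$, the following path is the unique $P$ with $P^v\subseteq F$ and $F\cup P\in\cT$. We denote it by $\nxt(F)$ when it exists. The preceding path $\prv(F)$ is characterized in the same way, with $P^u\subseteq F$.

\begin{lemma}[Linkage]\label{lem:link}
Let $M,M'\in\cT$ be matchings such that $V(M')$ is obtained from $V(M)$ by replacing $v$ with $u$. Then $M\triangle M'$ is a $u$--$v$ path and $M\cup M'\in\cT$.
\end{lemma}

\begin{proof}
For $P=\nxt(M)$, the matching $M\triangle P$ lies in $M\cup P\in\cT$ and has vertex set $V(M')$. Hence it equals $M'$.
\end{proof}

Now let $B=B_1\cup B_2$, where $B_1$ and $B_2$ share only $u$ and $v$. Let $\cT_i$ be a triangulation of $B_i$, with path set $\Pi_i$. A \emph{comparison} declares either $P<P'$ or $P'<P$ for each $(P,P')\in\Pi_1\times\Pi_2$, in such a way that the paths smaller than a given path form an initial segment of every sweep of the other side.

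\begin{lemma}\label{lem:glue}
The triangulations $\cT$ of $B$ that restrict to $\cT_1$ and $\cT_2$ correspond bijectively to comparisons, where $P<P'$ if and only if $P^u\cup P'^v\in\cT$. A weight induces $\cT$ if and only if it induces $\cT_1$ and $\cT_2$ and the values of the paths agree with the comparison. If $B_2$ is a single path, inserting it into a sweep of $\cT_1$ according to the comparison gives a sweep of $\cT$.
\end{lemma}

\begin{proof}
Given $\cT$, fix $P'\in\Pi_2$ and a sweep $z_{\cT_1}(b+\theta\delta)$. Restricting to the two sides shows that
\[
z_\cT(b+\partial\one_{P'^v}+\tau\delta)=z_{\cT_1}(b+\theta\delta)+\one_{P'^v}+\alpha\chi_{P'},\qquad \theta+\alpha=\tau,\quad 0\le\alpha\le1 .
\]
Every $u$--$v$ path lies in one side, so only one of $\theta$ and $\alpha$ increases at a time. Supports are forests, so $\theta$ moves only while $\alpha\in\{0,1\}$. The paths $P$ traversed while $\alpha=0$ satisfy $P^u\cup P'^v\in\cT$, and the later ones satisfy $P^v\cup P'^u\in\cT$. Hence $\cT$ defines a comparison, and the last assertion holds.

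Conversely, fix a comparison. For $F_i\in\cT_i$, call $F_1\cup F_2$ \emph{stable} unless $\nxt(F_1)<\prv(F_2)$ or $\nxt(F_2)<\prv(F_1)$. The splittings of a given $b$ between the two sides are $(b_1+\theta\delta)+(b_2-\theta\delta)$, with $\theta$ in a compact interval. As $\theta$ increases, the path $P$ on the first side moves forward in a sweep and the path $P'$ on the second side moves backward. So the pieces with $P<P'$ precede those with $P'<P$, and exactly one $\theta$ gives a stable support.

Subsets of stable sets are stable. Indeed, suppose that $F_i'\subseteq F_i\in\cT_i$ and $P=\nxt(F_1')<P'=\prv(F_2')$. Put $z=\one_{F_1'}+\epsilon\one_{F_1}$ for small $\epsilon>0$. By continuity, the support of $z_{\cT_1}(\partial z+\delta/2)$ contains $P$. Thus $\nxt(F_1)$ weakly precedes $P$ in a sweep. Likewise $\prv(F_2)$ weakly follows $P'$, so $\nxt(F_1)<\prv(F_2)$.

The stable sets therefore form a triangulation. It has the given comparison, because $P^v\cup P'^u$ is unstable when $P<P'$. Every unstable set contains such a matching, or one with the sides exchanged. So any triangulation with this comparison consists of stable sets, and equals the one just constructed. Finally, if the values agree with the comparison, the stable $\theta$ is the unique minimizer of the total weight. The converse follows from Lemma~\ref{lem:matchings}.
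\end{proof}

\section{A combinatorial interpretation of triangulations}\label{sec:chains}

The \emph{twin chain} $G(a_1,\dots,a_t)$ consists of disjoint pairs $U_j=\{u_j,v_j\}$, all four edges between $U_j$ and $U_{j+1}$, and $a_j$ ears on $U_j$. For $\bw\in\cV$, Section~\ref{sec:graph} gives
\begin{equation}\label{eq:chain}
B(\bw)=G(k_1,k_2-2,\dots,k_{t-1}-2,k_t)\ \text{ if } t\ge2,\qquad B(\bw)=G(n+2)\ \text{ if }t=1 .
\end{equation}
The elementary twist $\tau_j$ of~\cite{snake} is the automorphism exchanging $u_j$ and $v_j$.

Call the edges $u_jv_{j+1}$ and $v_ju_{j+1}$ \emph{rails}, and call a triangulation \emph{normalized} if it contains $\{u_jv_{j+1},v_ju_{j+1}\}$ for all $j<t$. Every triangulation is normalized by a unique element of $\langle\tau_2,\dots,\tau_t\rangle$. The rails form a forest, so we take all weights to vanish on them.

\begin{definition}
The \emph{marks of level $j$} are the ears $p$ on $U_j$ and, if $j<t$, two symbols $\ell_j$ and $r_j$. Their \emph{heights} are
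\[
h(p)=\omega(pu_j)-\omega(pv_j),\qquad h(\ell_j)=-\omega(v_jv_{j+1}),\qquad h(r_j)=\omega(u_ju_{j+1}).
\]
An \emph{insertion sequence} is a sequence of lists $\Lambda_1,\dots,\Lambda_t$ built as follows. The list $\Lambda_1$ orders the marks of level $1$. The list $\Lambda_j$ is obtained by inserting the marks of level $j$ anywhere into the segment of $\Lambda_{j-1}$ from $\ell_{j-1}$ to $r_{j-1}$ inclusive. We always require $\ell_j$ to precede $r_j$.
\end{definition}

\begin{theorem}\label{thm:chain}
All triangulations of a twin chain are regular. The normalized ones correspond bijectively to insertion sequences, with the following properties.
\begin{enumerate}
\item[(a)] A weight induces $\cT$ if and only if $h$ strictly increases along every $\Lambda_j$.
\item[(b)] The set $\Pi(u_t,v_t)$ consists of one path $P_p$ of value $h(p)$ for each $p\in\Lambda_t$. In the order of $\Lambda_t$, these paths form a sweep.
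\end{enumerate}
\end{theorem}

\begin{proof}
The heights are independent linear forms in $\omega$. Every insertion sequence admits increasing heights, chosen one mark at a time, and is determined by them. So it suffices to find, for each normalized $\cT$, a sequence satisfying (a) and (b). We use induction, starting from the edgeless graph $G(0)$. Adding an ear on $U_t$ inserts one mark into $\Lambda_t$, and preserves (a) and (b) by Lemma~\ref{lem:glue}.

It remains to pass from $G(a_1,\dots,a_t+2)$ to $G(a_1,\dots,a_t,0)$. These are the same graph. Write $u,v,u',v'$ for $u_t,v_t,u_{t+1},v_{t+1}$. The ears $v'$ and $u'$ become the marks $\ell=\ell_t$ and $r=r_t$, with the same heights, and normalization says that $\ell$ precedes $r$. Thus (a) is unchanged.

A path in $\Pi(u',v')$ cannot contain both $uu'$ and $vv'$. It is therefore $u'vv'$, $u'uv'$, or $\widehat P_p=P_p\cup\{uv',vu'\}$ for some $p\ne\ell,r$. The respective values are $h(\ell)$, $h(r)$, and $h(p)$. The path $\widehat P_p$ contains $P_\ell^u\cup P_p^v$ and $P_p^u\cup P_r^v$, so it can be a face only if $p$ lies between $\ell$ and $r$.

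Now take the part of the sweep in (b) from the end of the piece $P_\ell$ to the start of the piece $P_r$. Throughout this part, the support contains the rails $uv'$ and $vu'$. Add a large constant to these two coordinates, and replace each derivative $\chi_{P_p}$ by $\chi_{\widehat P_p}=\chi_{P_p}+\one_{vu'}-\one_{uv'}$. The supports do not change, so we obtain part of a sweep for $(u',v')$. Its first support $F$ satisfies $F\cup P_\ell\in\cT$, so the preceding path is $u'vv'$. Likewise its last support is followed by $u'uv'$. This proves (b).
\end{proof}

\begin{corollary}\label{cor:count}
For $\bw\in\cV$, with $a_1,\dots,a_t$ as in~\eqref{eq:chain}, the number of triangulations of $\cO(Q_\bw)$ is
\[
2^{t-1}\sum_{m_1,\dots,m_{t-1}}\ \prod_{j=1}^{t}\frac{(m_{j-1}+a_j)!}{m_{j-1}!}\ \prod_{j=1}^{t-1}(m_{j-1}+a_j+3-m_j),
\]
where $m_0=0$ and $2\le m_j\le m_{j-1}+a_j+2$. In particular, $\cO(S_n)$ has exactly $2^{n+1}\Cat(2n+1)$ triangulations, and all of them are regular.
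\end{corollary}

\begin{proof}
Let $m_j$ be the length of the segment from $\ell_j$ to $r_j$. The first product counts the insertions of the ears, and the second counts the insertions of $\ell_j$ and $r_j$.

For $S_0=Q_\varepsilon$ the count is $2$, so let $n\ge1$. The incomparable pairs of $S_n$ are $\{2i-1,2i\}$ for $1\le i\le n+1$ and $\{2i,2i+2\}$ for $1\le i\le n$, in the labeling of~\cite{snake}. They index the squares of its lattice of filters, and the squares involving a fixed even element form a ladder. Hence $S_n\cong Q_\bw$ for a word with $t=n+1$ runs of lengths $1,2,\dots,2,1$, and $(a_j)=(1,0,\dots,0,1)$.

There are $\Cat(m)$ sequences $b_1,\dots,b_m$ of positive integers with $b_1=1$ and $b_{i+1}\le b_i+1$. Setting $b_{2j+1}=m_j$ shows that our sum counts those of length $2n+2$ with $b_3,b_5,\dots,b_{2n+1}\ge2$. Let $I(x)$ be the generating function of these restricted sequences by length, over all $n\geq0$. Let $E$ and $O$ be the even and odd parts of the Catalan series $C$. Cutting a sequence of even length before each $1$ in an odd position gives $E=1/(1-I)$. The equation $C=1+xC^2$ gives $E=1+2xEO$. Hence $I=2xO$, and the sum equals $2\Cat(2n+1)$.
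\end{proof}

\section{Regularity, flips, and dual graphs}\label{sec:main}

\subsection{Theorems on arbitrary words}

We state three theorems and prove them in the subsections that follow.

\begin{theorem}\label{thm:regular}
All triangulations of $\cO(Q_\bw)$ are regular if and only if $\nu(\bw)\le1$.
\end{theorem}

\begin{theorem}\label{thm:simple}
For a word $\bw$ of length $n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\bw\in\cV$.
\item[(b)] The secondary polytope of $\cO(Q_\bw)$ is simple.
\item[(c)] The flip graph of regular triangulations of $\cO(Q_\bw)$ is $(n+1)$-regular.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:dual}
Let $\Gamma$ be the dual graph of the canonical triangulation of $\cO(Q_\bw)$. If $\bw$ contains both letters, some regular triangulation has a dual graph not isomorphic to $\Gamma$. If $\bw=\varepsilon LR^{n-2}$ with $n\ge3$, exactly $4n(n-2)!$ triangulations have a dual graph isomorphic to $\Gamma$.
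\end{theorem}

\subsection{Proof of Theorem~\ref{thm:regular}: necessity}

A \emph{necklace} consists of four vertex-disjoint trees $F_i$, $i\in\mathbb Z/4$, together with two edges $e_i^+,e_i^-$ between $F_i$ and $F_{i+1}$ that form a $4$-cycle with one edge of $F_i$ and one edge of $F_{i+1}$. We let $e_i^+$ be the edge whose end in $F_i$ is a row.

\begin{lemma}\label{lem:necklace}
A bipartite necklace has a nonregular triangulation.
\end{lemma}

\begin{proof}
For $\epsilon\in\{\pm1\}^4$, let $\sigma_\epsilon$ consist of the trees and the edges $e_i^{\epsilon_i}$. It has a unique cycle. Let $\chi_\epsilon$ be the alternating vector of this cycle, with entry $\epsilon_i$ at $e_i^{\epsilon_i}$.

Give weight $0$ to the trees and weight $1$ to the other edges. No potential is tight on both $e_i^+$ and $e_i^-$, since the other matching of their $4$-cycle is lighter. So every cell lies in some $\sigma_\epsilon$, and it can contain the cycle only if $\sum\epsilon_i=0$. In that case $\sigma_\epsilon$ is itself a cell: choose $g_i$ with $g_i-g_{i+1}=\epsilon_i$, and take the potential equal to $g_i$ on the rows of $F_i$ and $-g_i$ on its columns.

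Thus exactly six maximal cells are not simplices. Each has two triangulations, selected by the sign of a weight on $\chi_\epsilon$. Distinct maximal cells meet in simplices, so we may triangulate these six independently. Since
\[
\chi_{+-+-}+\chi_{-+-+}=\chi_{+--+}+\chi_{-++-},
\]
no weight induces a triangulation that requires positive signs on the left and negative signs on the right.
\end{proof}

Suppose $\nu(\bw)\ge2$. By (F2), it suffices to find a necklace in $B(\bw)$.

If there are four consecutive singletons, then $\bw$ contains six alternating letters. So $B(\bw)$ contains the graph on $1,\dots,10$ with edges $\{i,i+1\}$ and $\{i,i+3\}$. The edges $\{2,3\}$, $\{5,6\}$, $\{8,9\}$ and the path $1,4,7,10$ are the trees of a necklace.

Otherwise there are singletons $j$ and $j'\ge j+2$ with no singleton between them. Write $U_{j-1}=\{s_1,s_2\}$, $U_j=\{c_1,c_2\}$, and $U_{j+1}=\{s_2,s_3\}$, and let $x$ be a common neighbor of $U_{j-1}$ preceding $U_j$. Consecutive edges in the list $xs_2,\ s_1c_1,\ c_2s_3$ span $4$-cycles, and the two outer edges contain the two vertices of $U_{j+1}$. The mirror construction at $j'$ gives three edges whose outer members contain the two vertices of $U_{j'-1}$. Join $U_{j+1}$ to $U_{j'-1}$ by two disjoint paths through the intermediate pairs, taking trivial paths if $j'=j+2$. The two middle edges, and the two paths extended by the outer edges, are the trees of a necklace.

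\subsection{Proof of Theorem~\ref{thm:regular}: sufficiency}

The case $\nu(\bw)=0$ is Theorem~\ref{thm:chain}. We reduce the case $\nu(\bw)=1$ to two families of graphs. Both have rows $U=\{u,v\}$ joined to columns $C=\{c_1,c_2,c_3\}$, and a set $X$ of ears on $U$.
\begin{itemize}
\item The graph $H_1$ has two more rows $U'=\{u',v'\}$ joined to all of $C$, and a set $Y$ of ears on $U'$.
\item The graph $H_2$ has one more row $q$ joined to all of $C$, and a set $Y$ of ears on $\{c_1,c_2\}$.
\end{itemize}

\begin{lemma}\label{lem:reduce}
If all triangulations of all graphs $H_1$ and $H_2$ are regular, then so are all triangulations of $B(\bw)$ whenever $\nu(\bw)=1$.
\end{lemma}

\begin{proof}
Let the singletons be $j+1,\dots,j+s$, with $s\le3$. The pairs $U_1,\dots,U_j$ and their ears form a twin chain $B_1$ that meets the rest of the graph in $U_j$. Given a triangulation $\cT$, the paths of its restriction to $B_1$ form one sweep $P_1,\dots,P_m$, by Theorem~\ref{thm:chain}. Applying an increasing bijection of $\R$ to all heights shows that any increasing values of these paths are attained by a weight inducing this restriction.

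Replace $B_1$ by $m$ ears on $U_j$, triangulated regularly with increasing values, and let the $i$-th ear inherit the comparisons of $P_i$. By Lemma~\ref{lem:glue} this gives a triangulation, and if it is regular then so is $\cT$. Do the same for the twin chain attached at $U_{j+s+1}$.

For $s=3$ the result is a subgraph of $H_1$, and for $s=2$ it is a subgraph of $H_2$, up to exchanging rows and columns. For $s=1$, write $U_j=\{u,v\}$, $U_{j+1}=\{c_1,c_2\}$, and $U_{j+2}=\{v,u'\}$. Here we replace the second twin chain by a new path $v,c_3,v'$ followed by ears on $\{v',u'\}$. The same argument applies and gives a subgraph of $H_1$. Now use (F2).
\end{proof}

The next two lemmas turn order data into real numbers.

\begin{lemma}\label{lem:strip}\
\begin{enumerate}
\item[(a)] Let $a_0<\dots<a_m$ and $b_0<\dots<b_m$ with $a_i<b_i$. There is an increasing bijection $\psi$ of $\R$, equal to the identity on $(-\infty,b_0]$, such that $\psi(b_i)-\psi(a_i)=b_0-a_0$ for all $i$.
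\item[(b)] Let $a<b$, and let $X,Y$ be finite chains with $0$ the least element of $Y$. Label each pair $(x,y)$ low, middle, or high, weakly increasing in $x$ and weakly decreasing in $y$. Then $X$ and $Y$ embed in $\R$, with $0\in Y$ sent to $0$, so that $x-y$ lies in $(-\infty,a)$, $(a,b)$, or $(b,\infty)$ according to the label. The values of those $x$ for which $(x,0)$ is not high may be any increasing values consistent with the labels $(x,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Interpolate $a_i\mapsto b_i$ linearly to a bijection $g$ of $\R$ with slope $1$ outside $[a_0,a_m]$. Since $g(x)-x\ge\min_i(b_i-a_i)>0$, the intervals $g^k[a_0,b_0)$ for $k\in\mathbb Z$ tile $\R$. Put $\psi(g^kx)=x+k(b_0-a_0)$ for $x\in[a_0,b_0)$.

(b) Give the remaining $x$ increasing values above $b$. Start with $a_0=a$ and $b_0=b$. For each subsequent $y$, choose $a_y<b_y$ separating the low, middle, and high elements, strictly increasing in $y$. Taking each number just above its lower bounds achieves this. Apply (a), and use the values $\psi(x)$ and $\psi(a_y)-a$.
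\end{proof}

A \emph{tripod} $\bar X$ is a union of three finite chains $X_1,X_2,X_3$ that share only their least element $0$. A \emph{realization} is a map $p\colon\bar X\to\R^3/\R\one$ with $p(x)=p(0)+|x|\be_i$ on $X_i$, where $|x|$ strictly increases along each leg. Write $x\le_{ij}x'$ if $p_i(x)-p_j(x)\le p_i(x')-p_j(x')$. This total preorder does not depend on the realization.

\begin{lemma}\label{lem:tripod}
Let $\bar X,\bar Y$ be tripods, with a linear order on $\{1,2,3\}$ given at each $(x,y)\in\bar X\times\bar Y$. Suppose that $i\prec j$ at $(x',y')$ implies $i\prec j$ at $(x,y)$ whenever $x\le_{ij}x'$ and $y\ge_{ij}y'$. Then there are realizations $p,p'$ such that the order at $(x,y)$ is the strict order of the coordinates of $p(x)-p'(y)$.
\end{lemma}

\begin{proof}
We write orders as words, from least to greatest, and write $x$ for $|x|$. Assume that the order at $(0,0)$ is $123$, and take $p(0)-p'(0)=(0,1,2)$. For $i<j$, the relation between $i$ and $j$ is constant along the third legs, and it is $i\prec j$ on $X_j\times Y_i$. So it suffices to realize the orders on each $X_i\times Y_i$, and the relation between $i$ and $j$ on $X_i\times Y_j$ for $i<j$. The latter requires that $i\prec j$ exactly when $x+y<j-i$.

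First realize $X_2\times Y_2$ by Lemma~\ref{lem:strip}(b), with thresholds $-1$ and $1$ and with both centers at $0$.

Next consider the $x\in X_1$ with order $123$ at $(x,0)$. The relations on $X_1\times Y_2$ assign to each such $x$ an interval below $1$ cut out by the numbers $1-y$. These intervals weakly increase with $x$, and the interval of $x=0$ contains $0$ by the first step. So we can choose increasing values in $[0,1)$ for these $x$. All other $x\in X_1$ will receive values above $1$, which is correct on $X_1\times Y_2$. In the same way, use $X_2\times Y_3$ to choose values in $[0,1)$ for the $y\in Y_3$ with order $123$ at $(0,y)$.

Now choose increasing values in $(1,2)$ for the $x\in X_1$ with order $213$ at $(x,0)$, correctly placed relative to the numbers $2-y$ with $y\in Y_3$ and $y<1$. Do the same for the $y\in Y_3$ with order $132$ at $(0,y)$, relative to the numbers $2-x$ with $x<1$. All remaining elements of $X_1$ and $Y_3$ will receive values above $2$. This is correct on all of $X_1\times Y_3$. Indeed, transitivity gives the order $123$ if $x,y<1$ and $321$ if $x,y>1$, and monotonicity gives $3\prec1$ if $x>2$ or $y>2$.

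Finally, apply Lemma~\ref{lem:strip}(b), with thresholds $1$ and $2$, to $X_1\times Y_1$ and to $Y_3\times X_3$, keeping the values already chosen.
\end{proof}

We now attach a tripod to a triangulation $\cT$ of $H_1$ or $H_2$. Order $X\cup C$ by $a<a'$ if $\{au,a'v\}\in\cT$. This is a linear order, by Theorem~\ref{thm:chain} with $t=1$. Adjoin a leaf at $u$ and a leaf at $v$, and regard them as the least and greatest members of $X$. The new edges are pyramid apexes and do not affect regularity. Consider a cycle that meets $U$ and some other row. It uses at most one ear in $X$, and if it misses a vertex of $U$ we may add that vertex and its leaf. So in Lemma~\ref{lem:matchings}, such cycles are covered by the vertex sets containing $U$ and at most one member of $X$.

Let $c_\alpha<c_\beta<c_\gamma$. The center $0$ of $\bar X$ stands for $c_\beta$, and $X_\beta=\{0\}$. The leg $X_\alpha$ continues with the ears between $c_\beta$ and $c_\alpha$, in decreasing order, and ends with one point standing for all members of $X$ below $c_\alpha$. The leg $X_\gamma$ is defined symmetrically.

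Take a weight for which $\xi_a=\omega(au)-\omega(av)$ increases along the order, and treat the leaves as having very large $|\xi_a|$. Up to a term independent of $i$, the lightest matching of $U$ with $\{a,c_i\}$ has weight
\[
p_i(a)=\omega(c_iv)+\min(\xi_{c_i},\xi_a).
\]
This formula defines a realization of $\bar X$. Its lengths are $|\xi_x-\xi_{c_\beta}|$, with $c_\alpha$ and $c_\gamma$ used for the last points. Every realization arises in this way.

When we compare $i$ with $j$ and $\{i,j,k\}=\{1,2,3\}$, we let a point $x\ne0$ be \emph{represented} by any member of $X$ that it stands for, and we let $0$ be represented by $c_k$. In all cases $p_i-p_j$ takes the same value at $x$ and at its representative.

\begin{lemma}\label{lem:exchange}
Let $a,a'$ represent $x,x'$. Let $M,M'\in\cT$ be matchings that pair $U$ with $\{a,c_i\}$ and $\{a',c_j\}$ respectively, where $i\ne j$ and $V(M)\setminus a=V(M')\setminus a'$. Then $x<_{ij}x'$.
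\end{lemma}

\begin{proof}
We have $a\neq a'$ by (F1). By Lemma~\ref{lem:link}, $M\triangle M'$ is a path from $a$ to $a'$. Since $i\ne j$, it has more than two edges, so $a$ and $a'$ are matched to different vertices of $U$. Thus $a,c_j$ are joined to one vertex of $U$ and $a',c_i$ to the other. As $M\cup M'\in\cT$, either $\max(a,c_j)<\min(a',c_i)$ or $\max(a',c_i)<\min(a,c_j)$. In both cases the formula gives $p_i(a)-p_j(a)<p_i(a')-p_j(a')$.
\end{proof}

In particular, the data used below do not depend on the choice of representatives.

\begin{lemma}\label{lem:H1}
Every triangulation $\cT$ of $H_1$ is regular.
\end{lemma}

\begin{proof}
Construct $\bar Y$ and $p'$ from $U'$ in the same way, with middle column $c_{\beta'}$. For $(x,y)\ne(0,0)$ with representatives $a,b$, say that $i\prec j$ is \emph{prescribed} at $(x,y)$ if a matching in $\cT$ pairs $U$ with $\{a,c_i\}$ and $U'$ with $\{b,c_j\}$. A cycle that misses $U$ or $U'$ is a $4$-cycle, and is handled by the two linear orders. By Lemma~\ref{lem:matchings}, it therefore suffices to make the coordinates of $p(x)-p'(y)$ satisfy all prescribed relations.

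If $x,y\ne0$, a relation is prescribed for each pair of indices. These relations are transitive: by Lemma~\ref{lem:link}, the union of the matchings for $i\prec j$ and $j\prec k$ is a face, and it contains the matching for $i\prec k$. At $(0,y)$ a greatest index is prescribed, and at $(x,0)$ a least one.

Say that $i\prec j$ is \emph{forced} at $(x,y)$ if it is prescribed at some $(x',y')$ with $x\le_{ij}x'$ and $y\ge_{ij}y'$. Opposite relations are never both forced. Otherwise $i\prec j$ is prescribed at some $(x_1,y_1)$ and $j\prec i$ at some $(x_2,y_2)$, with $x_2\le_{ij}x_1$ and $y_2\ge_{ij}y_1$. Lemma~\ref{lem:exchange}, for $U$ or for $U'$, excludes this if $y_1=y_2$ or $x_1=x_2$. In the remaining case, one of $(x_1,y_2)$ and $(x_2,y_1)$ has no zero coordinate, and the relation prescribed there reduces us to the previous case. It follows that no directed triangle is forced at a point other than $(0,0)$.

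Suppose that a directed triangle is forced at $(0,0)$. Let $i\prec j$ be one of its relations, forced by a prescription at $(x,y)$, and let $k$ be the third index. If $x\in X_i\setminus0$, the whole triangle is forced at $(x,0)$. If $y\in Y_j\setminus0$, it is forced at $(0,y)$. Hence $(x,y)\in X_k\times Y_k$. Since $(x,y)\neq(0,0)$, this shows that $\beta\ne\beta'$.

Relabel the columns, and the vertices within $U$ and $U'$, so that $c_2<c_1<c_3$ for $U$ and $c_1<c_2<c_3$ for $U'$. The relation between $2$ and $3$ is prescribed at some $(0,y)$, and the relation between $1$ and $3$ at some $(x,0)$. The union $F$ of these two matchings is a face, by Lemma~\ref{lem:link}. If the triangle is $1\prec2\prec3\prec1$, then $F$ contains $\{c_2u,c_1u'\}$. But the matching prescribing $1\prec2$ in $X_3\times Y_3$ contains $\{c_1u,c_2u'\}$, contradicting (F1). For the reverse triangle, these two matchings exchange roles.

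So some linear order extends the relations forced at $(0,0)$. At every $(x,y)$, use this order to decide the pairs that are not forced. The result is monotone. It is also transitive, because the prescriptions away from $(0,0)$ already give a least or a greatest index. Lemma~\ref{lem:tripod} completes the proof.
\end{proof}

\begin{lemma}\label{lem:H2}
Every triangulation $\cT$ of $H_2$ is regular.
\end{lemma}

\begin{proof}
Order $Y\cup\{q\}$ by $y<y'$ if $\{yc_1,y'c_2\}\in\cT$. Give the edges at $q$ weight $0$, and choose increasing numbers $\eta_y=\omega(yc_1)-\omega(yc_2)$, with $\eta_q=0$. This handles the cycles that miss $U$. A \emph{gap} is a component of the complement of these numbers in $\R$.

\emph{Sets with one row outside $U$.} Say that $i\prec j$ at $(x,y)$ if a matching in $\cT$ pairs $y$ with $c_j$, and pairs $U$ with $c_i$ and a representative of $x$. For $y\ne q$ we use only $\{i,j\}=\{1,2\}$. These relations are monotone in $x$ by Lemma~\ref{lem:exchange}. They are monotone in $y$, because $1\prec2$ at $(x,y)$ and $2\prec1$ at $(x,y')$ give $\{y'c_1,yc_2\}\in\cT$ by Lemma~\ref{lem:link}.

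All relations are determined, except that at $(0,q)$ we know only the greatest index. It is given by the matching $M_0\in\cT$ on $U\cup C\cup\{q\}$. As in Lemma~\ref{lem:H1}, opposite relations are not both forced there, so we can fill in the missing one monotonically, and the relations at each $(x,q)$ form a linear order $\prec_x$. We need the coordinates of $p(x)$ to be ordered by $\prec_x$. We also need
\[
A(x):=p_1(x)-p_2(x)
\]
to lie in a prescribed gap $\mathsf A(x)$, which weakly increases with $\le_{12}$.

\emph{Sets with two rows outside $U$.} These are the sets $U\cup C\cup\{x,q,y\}$ with $x\ne0$ and $y\in Y$. Let $\mu(x,y)$ be the index of the column of $C$ that $\cT$ pairs with $U$. For $y<q$, the submatchings give the following necessary conditions.
\[
\begin{array}{c|c|l}
\mu(x,y)&\text{edges outside }U&\text{conditions}\\ \hline
3&qc_2,\ yc_1&3\prec_x2\\
1&qc_3,\ yc_2&1\prec_x3,\text{ and }1\prec2\text{ at }(x,y)\\
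2&qc_3,\ yc_1&2\prec_x3,\text{ and }2\prec1\text{ at }(x,y)
\end{array}
\]
A lightest matching obeys the same conditions, and they determine $\mu$ unless $\prec_x$ is $132$. In that case we need
\[
D(x):=p_1(x)-p_3(x)
\]
to be smaller than $\eta_y$ if $\mu(x,y)=1$, and larger if $\mu(x,y)=3$. By Lemma~\ref{lem:link}, this prescribes a gap $\mathsf D(x)$ below $0$. By Lemma~\ref{lem:exchange}, the gap weakly increases with $\le_{13}$. Symmetrically, if $\prec_x$ is $231$, the rows $y>q$ prescribe a gap above $0$ for $D'(x):=p_3(x)-p_2(x)$.

Let $x\ne0$ have order $132$. We claim the following statements, and their mirror images under $1\leftrightarrow2$.
\begin{enumerate}
\item[(i)] $\mathsf A(x)\le\mathsf D(x)$.
\item[(ii)] If $2$ is greatest in $\prec_0$, then $\mathsf A(0)\le\mathsf D(x)$.
\item[(iii)] If $3$ is greatest in $\prec_0$, and $x,x'\in X_2$ with $2\prec_{x'}3$, then $\mathsf D(x)\le\mathsf A(x')$.
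\end{enumerate}
Statement (i) follows from the table. For $y<q$, let $N$ be the matching defining $\mu(x,y)$ with its edge at $x$ removed. Then $N\cup M_0\in\cT$ by Lemma~\ref{lem:link}. In (ii), if $\mu(x,y)=1$, this face contains $yc_2$ and a matching of $U$ with $\{c_1,c_3\}$, so $1\prec2$ at $(0,y)$.

In (iii), let $\mu(x,y)=3$; we must show that $2\prec1$ at $(x',y)$. If $x'\ne0$, then $\mu(x',y)$ is not $3$ by the table and not $1$ by Lemma~\ref{lem:exchange}, so it is $2$. Suppose $x'=0$. Since $X_2\ne\{0\}$, we may assume that $c_2$ is least in $C$, after exchanging $u$ and $v$ if necessary. Then $c_2u\in M_0$ and $c_3v,yc_1\in N$, as required.

\emph{The realization.} By symmetry, assume $1\prec_02$.

Suppose first that $\prec_0$ is $123$. The order is then constant on $X_3$, whose lengths may be arbitrary. The order $132$ occurs only on an outer part of $X_2$, and $231$ only on an outer part of $X_1$. In a realization, $D$ is constant on $X_2$ and $D'$ is constant on $X_1$. List the unknowns $A(x)$ in the order $\le_{12}$. Insert $D$ just after the outer part of $X_2$, and $D'$ just before the outer part of $X_1$. By (i), (iii), and their mirror images, the prescribed gaps weakly increase along this list. Choose strictly increasing numbers in them, taking $D$ very negative or $D'$ very positive if it has no prescribed gap. Then $D<A(0)<0<D'$. Rescale all positive numbers, including the positive $\eta_y$, by a common factor so that $D+D'=A(0)$. These numbers define the required realization.

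Otherwise $2$ is greatest in $\prec_0$, and the order $231$ never occurs. Choose $A(x)\in\mathsf A(x)$ inducing the preorder $\le_{12}$. We now choose $D(x)$ for all $x$, inducing $\le_{13}$, in the following intervals:
\[
\begin{cases}
(-\infty,A(0))&\text{if $\prec_x$ is }123,\\
(\max(A(x),A(0)),\,0)\cap\mathsf D(x)&\text{if $\prec_x$ is }132,\\
(\max(A(x),0),\,\infty)&\text{if }3\prec_x1,
\end{cases}
\]
where $\mathsf D(0)=\R$. The three cases occur in this order along $\le_{13}$, and $\max(A(x),A(0))$ weakly increases along $\le_{13}$. So by (i), (ii), and the monotonicity of $\mathsf D$, the interval of $x$ starts below the end of the interval of $x'$ whenever $x\le_{13}x'$. Hence the choice is possible.

On $X_1$, both $A$ and $D$ increase and $A<D$. By Lemma~\ref{lem:strip}(a), followed by a translation, some increasing bijection of $\R$ fixing $0$ makes $D-A$ constant on $X_1$. Apply it to all $A(x)$, $D(x)$, and $\eta_y$. Then $p(x)=(0,-A(x),-D(x))$ is the required realization.
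\end{proof}

Lemmas~\ref{lem:reduce}, \ref{lem:H1}, and~\ref{lem:H2} complete the proof of Theorem~\ref{thm:regular}.

\subsection{Proof of Theorem~\ref{thm:simple}}

The following lemma shows that (b) and (c) are equivalent.

\begin{lemma}
A flip between regular triangulations $\cT,\cT'$ of a bipartite graph is an edge of the secondary polytope.
\end{lemma}

\begin{proof}
Let the flip have cycle $Z$ and matching $M\in\cT$. A weight inducing $\cT'$ violates one of the inequalities in (F3). So some edge of the secondary polytope at $\cT$ has a cycle $Z_1=M_1\cup M_1'$ with $M_1\in\cT\setminus\cT'$, and then $M\subseteq M_1$. Suppose that $Z$ has an edge $f\notin Z_1$. For $e\in M_1'$, a maximal face containing $Z_1\setminus e$ has no other edge inside $V(Z_1)$. It contains $M$ and misses $f$, so $Z\setminus f\subseteq Z_1\setminus e$. As $e$ is arbitrary, the path $Z\setminus f$ lies in the matching $M_1$, which is impossible. Hence $Z=Z_1$.
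\end{proof}

Let $\bw\in\cV$, so that there are $n+2$ marks. Build an insertion sequence one mark at a time. Inserting a mark at an end of a nonempty list adds one inequality on the heights. Inserting it between two entries replaces their inequality by two. Hence each cone in Theorem~\ref{thm:chain}(a) is defined by $n+1$ inequalities, and the secondary polytope is simple.

Let $\bw\notin\cV$. A singleton gives a subgraph with vertices $s_1,s_2,s_3$ joined to $c_1$ and $c_2$, an ear $x$ on $\{s_1,s_2\}$, and an ear $y$ on $\{s_2,s_3\}$. Normalize the weights to vanish on the edges at $s_2$, $x$, and $y$, and put $f_i=\omega(c_is_1)$ and $g_i=\omega(c_is_3)$. Consider the cone
\[
f_1<f_2<0,\qquad g_2<g_1<0,\qquad f_1<g_1,\qquad g_2<f_2 .
\]
These inequalities record the lightest matchings on the $4$-cycles through $s_2$ and on the six-vertex sets containing both $x$ and $y$. On the vertex set of every other cycle, they force the lightest matching to be the one of weight $f_1+g_2$. By Lemma~\ref{lem:matchings}, this is the cone of weights inducing one triangulation. It has six facets in $\R^4$, since the inequalities are the cover relations of a poset on $\{f_1,f_2,g_1,g_2,0\}$. By (F2), the secondary polytope of $\cO(Q_\bw)$ has a face that is not simple. This completes the proof.

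\subsection{Proof of Theorem~\ref{thm:dual}}

The graph $\Gamma$ is bipartite, since adjacent linear extensions have opposite signs. If $\bw$ contains both letters, then $B(\bw)$ has a $6$-cycle. Extend it to a connected spanning subgraph with no other cycle, and use weight $0$ on this subgraph and $1$ elsewhere. A generic perturbation splits this cell into three pairwise adjacent simplices. This proves the first assertion.

Let $\bw=\varepsilon LR^{n-2}$, so that $B(\bw)=G(1,n-2)$. The maximal chains of $P(\bw)$ correspond to the partitions contained in a hook. So $\Gamma$ is the $2\times(n-1)$ grid with a pendant edge at a corner. Consider a normalized triangulation, and denote the marks and their heights by $x$, $\ell<r$, and $y_1,\dots,y_{n-2}$.

The dual graph consists of the vertices and bounded edges of the polyhedron of potentials, taken modulo its lineality space. On a bounded face, every ear has a tight edge and some edge between $U_1$ and $U_2$ is tight. Such a potential is determined by the two numbers $\zeta_j=\phi(u_j)-\phi(v_j)$. The dual graph is therefore the bounded part of a plane arrangement, formed by the lines $\zeta_1=x$ and $\zeta_2=y_i$ and the corner locus of $\max(\zeta_1,\zeta_2,\zeta_1+\zeta_2-r,\ell)$. This locus is the segment from $(\ell,\ell)$ to $(r,r)$, with rays going left and down from the first point, and right and up from the second.

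If $x<\ell$, the graph is a $2\times(n-1)$ grid with rungs at heights $\ell,y_1,\dots,y_{n-2}$, together with the vertex $(r,r)$. If some $y_i>r$, this vertex subdivides a side and creates a $5$-cycle. Otherwise the graph is $\Gamma$, which happens for $(n-1)!$ insertion sequences. The case $x>r$ is symmetric.

Suppose $\ell<x<r$. If there are $y_i$ on both sides of $x$, then $(x,x)$ has degree four, so the graph is not $\Gamma$. If all $y_i>x$ and some $y_i<r$, there is a triangle. If all $y_i>r$, the graph is $\Gamma$, which happens for $(n-2)!$ sequences. The case where all $y_i<x$ is symmetric.

Including the factor $2$ for normalization, the total is $2\bigl(2(n-1)!+2(n-2)!\bigr)=4n(n-2)!$.

\section{Future Directions}\label{sec:future}

By Theorem~\ref{thm:regular}, the flip graph of all triangulations of $\cO(Q_\bw)$ is connected when $\nu(\bw)\le1$. Our methods do not decide the remaining case.

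\begin{question}
Is the flip graph of all triangulations of $\cO(Q_\bw)$ connected for every word $\bw$?
\end{question}

For $\nu(\bw)=1$ our proof constructs weights, but it does not list the triangulations.

\begin{question}
Is there an analogue of Corollary~\ref{cor:count} for $\nu(\bw)=1$?
\end{question}

Bradley et al.~\cite{REU} conjecture that a natural partial order on the regular triangulations is a lattice. We have not addressed this, although Theorem~\ref{thm:chain} suggests a comparison with the permutree lattices of~\cite{PP}.

\end{document}
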